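\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\gr}{{\mathbf g}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A rigid body sinking in a viscous fluid\\ need not have a final position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a rigid body moves under gravity in a bounded container of Navier--Stokes
fluid, the kinetic energy tends to zero and the potential energy converges. We
show that the position of the body need not converge. There are homogeneous
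tetrahedra, and smooth convex bodies, which approach a flat bottom while turning
about a vertical axis through an angle that grows like $\log t$. This holds for
every dissipative weak solution starting in an open set of initial data.
\end{abstract}

\section{Introduction}\label{s-intro}

A rigid body in a viscous incompressible fluid is the basic model of
fluid--structure interaction. In a bounded container, the model has global weak
solutions for all data of finite energy \cite{F,BFRZ}. Since viscosity dissipates
energy, one expects a heavy body released in the container to settle into a
definite position.

Without gravity, convergence is a theorem of Bravin, Feireisl, Roy and Zarnescu
\cite{BFRZ}, who show that all velocities decay exponentially. With gravity, they
prove that the kinetic energy tends to zero and that the potential energy has a
limit, but they leave the identification of the final position open. The closest
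convergence theorem is that of Feireisl and Ne\v casov\'a \cite{FN}, for a disc in
a planar container whose boundary has no flat horizontal parts. We show that in
three dimensions there may be no final position to identify. The container can be
a box, the body can be a homogeneous tetrahedron as close to regular as one likes,
and everything can start from rest.

In outline, the example is as follows. A face of the body lies just above the
bottom, and the gap under the point $y$ of this face is $a(1+\beta\cdot y)$, with
$a$ small. Let $\theta$ be the angle through which the body has turned about the
vertical. Up to errors which we control for all time,
\begin{equation}\label{e-outline}
\dot a=-\lambda(\beta)a^3,\qquad \dot\beta=a^2F(\beta),\qquad
\dot\theta=a^2\omega(\beta),
\end{equation}
where $\lambda$, $F$ and $\omega$ are computed from the Reynolds equation on the
face. For almost every convex polygonal face, and for every noncircular elliptic
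one, we place the center of mass so that $F$ has an attracting zero $\beta_*$ with
$\lambda(\beta_*)>0$ and $\omega(\beta_*)\ne0$. Then $a$ decays like $t^{-1/2}$,
so $a^2$ is not integrable, and
\[
\theta(t)=\frac{\omega(\beta_*)}{2\lambda(\beta_*)}\log t+\theta_\infty+o(1).
\]
The axis of rotation converges, and the body stays clear of the side walls. The
$\omega$-limit set is therefore a circle of rest positions. The precise statements
are Theorem~\ref{t-main} and Corollary~\ref{c-main}.

The law $a\sim t^{-1/2}$ is classical in lubrication theory. Within that
approximation, and in two dimensions, Wilkinson, Pradas and Wilkinson \cite{WPW}
reduced the motion of a settling plate to a system of the type \eqref{e-outline}
(see also \cite{CB}). They found stable values of the relative tilt, at which the
plate slides along a line through a distance of order $\log t$. Such a motion
cannot continue in a bounded container. The three-dimensional lubrication study
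\cite{WMW} assumes a mirror symmetry, which excludes turning. What we add is the
turning motion, a stability calculation valid for every convex face, and a proof
that the reduced system governs the Navier--Stokes problem on an infinite time
interval. For this last step we test the momentum equation with explicit thin-film
fields. That technique comes from the work of Hillairet \cite{H} and
G\'erard-Varet and Hillairet \cite{GH} on collisions; see \cite{HK} for a
justification of the lubrication approximation in Stokes flow.

\section{The Example}\label{s-example}

Let $\Omega\subset\R^3$ be a bounded domain, filled with a fluid of density
$\rho_F>0$. A compact convex body $S$ of constant density $\rho_S>\rho_F$ occupies
the set $S(t)=X(t)+R(t)S$ at time $t$, where $R(t)\in SO(3)$. Gravity is a constant
vector $\gr$ in the direction $-e_3$. We choose the units of mass, length and time
so that the viscosity, the diameter of $S$, and its weight in the fluid,
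$(\rho_S-\rho_F)|S||\gr|$, all equal $1$. We write $x=(x',x_3)$, and $\|\cdot\|$ for
the $L^2$ norm. The density $\rho$ is $\rho_S$ on $S(t)$ and $\rho_F$ elsewhere,
$u$ is the velocity, and $E=\frac12\int\rho|u|^2$ is the kinetic energy, with
initial value $E_0$.

By a \emph{solution} we mean a dissipative weak solution with no-slip conditions,
as defined in \cite{BFRZ}. Thus $X$ and $R$ are locally Lipschitz, and
$u\in L^\infty(0,\infty;L^2(\Omega))\cap L^2(0,\infty;H^1_0(\Omega))$ is divergence
free and agrees on $S(t)$ with the velocity of the body. The momentum equation
\begin{equation}\label{e-weak}
\int_0^\infty\!\!\int_\Omega\big(\rho u\cdot\vf_t+\rho u\otimes u:\nabla\vf
-\nabla u:\nabla\vf+\rho\gr\cdot\vf\big)=-\int_\Omega\rho_0u_0\cdot\vf(0)
\end{equation}
holds for all divergence free $\vf\in C^1_c([0,\infty)\times\Omega)$ which are
rigid in a neighborhood of $S(t)$. The energy inequality
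\begin{equation}\label{e-energy}
\int_0^\infty\big(\chi\|\nabla u\|^2-\dot\chi E\big)\,dt\le\chi(0)E_0
+\int_0^\infty\chi\int_\Omega\rho\gr\cdot u
\end{equation}
holds for all nonnegative $\chi\in C^1_c[0,\infty)$. By \cite[Theorem~2.1]{BFRZ},
a solution exists for all data of finite energy, in any bounded domain, for any
compact connected body which is the closure of its interior. We do not need
uniqueness.

A \emph{face} is a compact convex set $D\subset\R^2$ with nonempty interior. Let
$K$ be the inverse of $-\Delta$ on $D$ with zero boundary values, and put
$\psi=K1$ and $\Psi=\int_D\psi$. We place the origin so that
\begin{equation}\label{e-origin}
\int_Dy\,\psi\,dy=0;
\end{equation}
it is then an interior point of $D$. Use coordinates $Y=(y,z)\in\R^2\times\R$
attached to the body. We call $S$ a \emph{body over $D$} if $S\subset\{z\ge0\}$,
$S\cap\{z=0\}=D\times\{0\}$, and, for some $C_0$,
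\begin{equation}\label{e-rim}
\dist(y,D)\le C_0|\log z|^{-8}\qquad\text{for }(y,z)\in S,\quad 0<z<1/2 .
\end{equation}
A convex polyhedron standing on one of its faces even satisfies
$\dist(y,D)\le Cz$. The weaker condition \eqref{e-rim} leaves room for $C^\infty$
bodies. The center of mass of $S$ is denoted by $(e,z_G)$.

We now define the functions in \eqref{e-outline}. Let $y^\perp=(-y_2,y_1)$. Every
rigid velocity field has the form
\[
r[V,n](y,z)=\big(V(y)-z\nabla n,\ n(y)\big),\qquad V(y)=V(0)+\omega y^\perp,
\quad n\text{ affine}.
\]
The pairs $\xi=(V,n)$ form a six-dimensional space, on which we fix a norm
$|\cdot|$. A second such pair is written $\eta=(W,m)$. Let $\cB$ be the open set of
those $\beta\in\R^2$ for which
\[
h(y)=1+\beta\cdot y
\]
is positive on $D$. For $\beta\in\cB$ and affine $f$, let
$\pi_\beta[f]\in H^1_0(D)$ solve $-\dv(h^3\nabla\pi)=12f$. Put
\[
B_\beta(\xi,\eta)=\int_D\frac{V\cdot W}{h}
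+\int_D\big(n+\tfrac12\beta\cdot V\big)\,\pi_\beta\big[m+\tfrac12\beta\cdot W\big],
\qquad \ell_\beta(\eta)=m(e)+\beta\cdot W(e).
\]
The form $B_\beta$ is symmetric and positive definite, so there is a unique
$\xi_\beta=(V_\beta,n_\beta)$ with
\begin{equation}\label{e-balance}
B_\beta(\xi_\beta,\eta)=-\ell_\beta(\eta)\qquad\text{for all }\eta .
\end{equation}
Let $\omega(\beta)$ be the coefficient of $y^\perp$ in $V_\beta$. With the affine
function $d_\beta=n_\beta+\beta\cdot V_\beta$, define
\[
\lambda(\beta)=-d_\beta(0),\qquad F(\beta)=\nabla d_\beta-d_\beta(0)\beta .
\]
A point $\beta_*\in\cB$ is a \emph{sink} of $(D,e)$ if $F(\beta_*)=0$, the
eigenvalues of $F'(\beta_*)$ have negative real parts, and $\lambda(\beta_*)>0$.
It is a \emph{turning sink} if also $\omega(\beta_*)\ne0$. These notions do not
depend on the unit of length: replacing $(D,e,\beta)$ by $(sD,se,\beta/s)$ replaces
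$\xi_\beta$ by $(s^{-3}V_\beta(\cdot/s),s^{-4}n_\beta(\cdot/s))$.

Let $y_c$ and $\Sigma$ be the mean and the covariance matrix of the uniform
distribution on $D$, and set
\[
A_{ij}=\int_Dy_i\,Ky_j,\qquad M_{ij}=\int_Dy_iy_j\psi,\qquad
N=\Sigma-\frac{A+3M}{2\Psi}.
\]
We call $D$ \emph{degenerate} if $y_c=0$ and $N$ is a multiple of the identity.

\begin{lemma}\label{l-sink}
Let $D$ be a face.
\begin{enumerate}
\item[(i)] The point $\beta=0$ is a sink of $(D,0)$, and $V_0=0$ there.
\item[(ii)] If $D$ is not degenerate, then $(D,e)$ has a turning sink for all $e$
in an open subset of full measure of some neighborhood of $0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l-faces}
A noncircular ellipse is not degenerate. Among the convex polygons with a given
number of vertices, those which are not degenerate form an open set of full
measure.
\end{lemma}

These two lemmas are proved in Sections \ref{s-sink} and \ref{s-faces}.

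To connect the reduced system with the fluid, we need coordinates for the position
of the body. Let $\nu=R^Te_3$, and consider the open set of positions with $X_3>0$
and $\nu_3>0$. Define $a=X_3/\nu_3$ and $\beta=\nu'/X_3$. The height of the point
with body coordinates $(y,z)$ is then
\begin{equation}\label{e-height}
x_3=\nu_3\,\big(z+ah(y)\big).
\end{equation}
Let $O(b)$ be the rotation of least angle which takes the direction of
$(b,1)\in\R^2\times\R$ to $e_3$. Then $R=R_\theta O(a\beta)$, where $R_\theta$ is
the rotation through an angle $\theta$ about the vertical. The position is
described by $(X',\theta,a,\beta)$, and $\theta$ is taken continuous along a
motion.

For the next two lemmas, fix a body $S$ over $D$ and a compact convex set
$\cC\subset\cB$ with nonempty interior. Write
\[
\eps(a)=|\log a|^{-2}.
\]
Positive constants $c,C$ may depend on the objects that have been fixed, including
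$\Omega$ and the densities. They do not depend on the position, the time or the
solution.

\begin{lemma}\label{l-film}
There is $a_1\in(0,1/2)$ such that, for $0<a\le a_1$ and $\beta\in\cC$, one has
$z+ah>0$ on $S$ and the following holds.
\begin{enumerate}
\item[(i)] There are divergence free fields $w=w(a,\beta,\eta)\in H^1(\R^3)$,
linear in $\eta=(W,m)$ and $C^1$ in $(a,\beta)$ with values in $L^2$, which are
supported in $\{|Y|\le2,\ z\ge-ah\}$, equal $r[aW,a^2m]$ on $S$, and satisfy
\begin{equation}\label{e-wbound}
\|w\|_{H^1}+a\|\partial_aw\|+\|\partial_\beta w\|\le Ca^{1/2}|\eta| .
\end{equation}
\item[(ii)] Let $v\in H^1(\R^3)$ be divergence free, equal to $r[a^2V,a^3n]$ on
$S$, and with zero trace on $\{y\in D,\ z=-ah\}$. Then $\xi=(V,n)$ satisfies
\begin{gather}
a^{3/2}|\xi|\le C\|\nabla v\|,\label{e-coercive}\\
\Big|\int\nabla v:\nabla w-a^2B_\beta(\xi,\eta)\Big|
\le C\eps(a)\,a^{1/2}\|\nabla v\|\,|\eta| .\label{e-lub}
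\end{gather}
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{s-film}.

Say that $\Omega$ has a \emph{flat bottom of radius $L$} if it contains the
half-ball $\{|x|<L,\ x_3>0\}$ and does not meet its base. Fix such a container and
a point $y_*\in\R^2$. Put
\[
P=\big(X+R(y_*,0)\big)',\qquad Z=\big(\log(1/a),\ \beta,\ \theta,\ P\big),\qquad
\sigma=\eps(a)\Big(a^2+\frac{\|\nabla u\|^2}{a}\Big).
\]

\begin{lemma}\label{l-evol}
Suppose that $a_0=a(0)$ is sufficiently small, that $E_0\le a_0$, and that a
solution satisfies $0<a\le2a_0$, $\beta\in\cC$ and $|X'|\le L-3$ on $[0,T]$. Then
\begin{gather}
E(t)\le E_0\exp(-ct)+C\int_0^t\exp(-c(t-s))\,a(s)^3\,ds
\quad\text{for a.e. }t\le T,\label{e-kin}\\
\int_0^T\sigma\,dt\le C\eps(a_0)+C\int_0^T\eps(a)a^2\,dt .\label{e-sigma}
\end{gather}
Moreover, there is an absolutely continuous function $\tilde Z$, whose definition
does not involve $T$, such that $|\tilde Z-Z|\le Ca^{1/2}$ on $[0,T]$ and, almost
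everywhere,
\begin{equation}\label{e-reduced}
\Big|\frac{d\tilde Z}{dt}
-a^2\big(\lambda(\beta),\ F(\beta),\ \omega(\beta),\ R_\theta V_\beta(y_*)\big)\Big|
\le C\sigma .
\end{equation}
\end{lemma}

The proof is in Section~\ref{s-evol}. We can now state the main result. Note that
at a turning sink the field $V_{\beta_*}$ has exactly one zero.

\begin{theorem}\label{t-main}
Let $S$ be a body over $D$, let $\beta_*$ be a sink of $(D,e)$, and suppose that
$V_{\beta_*}(y_*)=0$. Put $\lambda_*=\lambda(\beta_*)$ and
$\omega_*=\omega(\beta_*)$. Let $\Omega$ have a flat bottom of radius
$L=2|y_*|+5$. Then there are $a_*>0$ and a neighborhood $\mathcal U$ of $\beta_*$
with the following property. In every solution with
\begin{equation}\label{e-data}
0<a(0)<a_*,\qquad \beta(0)\in\mathcal U,\qquad |X'(0)|<1,\qquad E_0<a(0),
\end{equation}
the body never touches $\partial\Omega$, and there are $\theta_\infty$ and
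$P_\infty$ such that, as $t\to\infty$,
\[
a(t)\sim(2\lambda_*t)^{-1/2},\qquad\beta(t)\to\beta_*,\qquad P(t)\to P_\infty,
\qquad\theta(t)-\frac{\omega_*}{2\lambda_*}\log t\to\theta_\infty .
\]
Also $E(t)=O(t^{-3/2})$, outside a null set of times. If $\omega_*\ne0$, the limit
positions of the body are exactly the placements
\[
(y,z)\mapsto\big(P_\infty+R_\vartheta(y-y_*),\ z\big),\qquad 0\le\vartheta<2\pi .
\]
\end{theorem}

\begin{corollary}\label{c-main}
There is an open set of tetrahedra, with the regular tetrahedron in its closure,
and there are convex bodies with $C^\infty$ boundary, for which the following
holds. Take any bounded container with a flat bottom of positive radius, any
sufficiently small copy of the body, any viscosity, and any densities
$\rho_S>\rho_F>0$. Then there is an open set of initial data, including data with
$u_0=0$, from which no solution converges: $S(t)$ has no limit in the Hausdorff
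metric, and $\rho(t)$ has no weak limit.
\end{corollary}

\begin{remark}
For a regular tetrahedron or a cube, $e=0$ by symmetry. By Lemma~\ref{l-sink}(i),
Theorem~\ref{t-main} applies with $y_*=0$ and $\omega_*=0$. These bodies therefore
do converge to a single position from the data \eqref{e-data}. For the tetrahedron,
the corollary shows that an arbitrarily small change of shape can destroy
convergence.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Since $\beta_*$ is a sink, there are an inner product on $\R^2$, with norm
$|\cdot|_*$, and a closed ball $\cC\subset\cB$ about $\beta_*$ for this norm, on
which
\[
\langle F(\beta),\beta-\beta_*\rangle_*\le-c|\beta-\beta_*|_*^2,\qquad
\lambda(\beta)\ge c .
\]
Let $\mathcal U=\{|\beta-\beta_*|_*<\delta\}$, where $4\delta$ is less than the
radius of $\cC$. We will choose $\delta$ small, and then $a_*$ small. The constants
below depend on neither. Let $T^*$ be the supremum of the times $T$ such that, on
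$[0,T]$, the coordinates are defined and
\begin{equation}\label{e-boot}
0<a<2a_0,\qquad|\beta-\beta_*|_*<3\delta,\qquad|P-P(0)|<1 .
\end{equation}
For $T<T^*$ we have $|X'|\le2|y_*|+2=L-3$ on $[0,T]$, so Lemma~\ref{l-evol}
applies.

Let $\alpha$ be the first component of $\tilde Z$. Then $\alpha^{-2}$ is comparable
to $\eps(a)$, and $\alpha\ge\frac12|\log a_0|$. By \eqref{e-reduced},
$\dot\alpha\ge ca^2-C\sigma$. Dividing by $\alpha^2$ and integrating gives
\[
\int_0^T\eps(a)a^2\,dt\le\frac{C}{|\log a_0|}+C\eps(a_0)\int_0^T\sigma\,dt .
\]
For small $a_*$, this and \eqref{e-sigma} imply
\begin{equation}\label{e-small}
\int_0^T\sigma\,dt\le\frac{C}{|\log a_0|}.
\end{equation}

Next let $\tilde\beta$ be the component of $\tilde Z$ corresponding to $\beta$,
and let $b=|\tilde\beta-\beta_*|_*$. We have $\tilde\beta\in\cC$ and
$a^2|F(\beta)-F(\tilde\beta)|\le Ca^{5/2}\le C\sigma$. Hence
$\dot b\le-ca^2b+C\sigma$ almost everywhere. Integrating and returning to $\beta$,
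we obtain
\begin{equation}\label{e-beta}
|\beta(T)-\beta_*|_*+c\int_0^Ta^2|\beta-\beta_*|_*\,dt
\le\delta+\frac{C}{|\log a_0|}\le2\delta .
\end{equation}

Put $\tau(t)=\int_0^ta^2$. Since $F(\beta_*)=0$ and $V_{\beta_*}(y_*)=0$, the
estimates \eqref{e-reduced}, \eqref{e-small} and \eqref{e-beta} show that
\begin{equation}\label{e-var}
\int_0^T\Big|\frac{d}{dt}\big(\tilde Z-\tau\,(\lambda_*,0,\omega_*,0)\big)\Big|\,dt
\le C\delta+\frac{C}{|\log a_0|}.
\end{equation}
So $\delta$ and $a_*$ can be chosen to ensure that
\[
\big|\log(a_0/a)-\lambda_*\tau\big|+|P-P(0)|\le\tfrac12\qquad\text{on }[0,T^*).
\]
In particular $a_0\exp(-\frac12-4\lambda_*a_0^2t)\le a\le a_0\exp(\frac12)$. If
$T^*$ were finite, the position would thus remain in a compact subset of the open
set \eqref{e-boot} up to time $T^*$, which is impossible. Therefore $T^*=\infty$.
By \eqref{e-height} and the first assertion of Lemma~\ref{l-film}, the body stays
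in the open half-ball, and there is no contact.

If $\tau$ were bounded, then $a$ would be bounded away from zero, contradicting
$\dot\tau=a^2$. Thus $\tau\to\infty$, $a\to0$ and $\tilde Z-Z\to0$. By
\eqref{e-var}, each of
\[
\log(1/a)-\lambda_*\tau,\qquad\beta,\qquad\theta-\omega_*\tau,\qquad P
\]
has a limit. The limit of $\beta$ is $\beta_*$, by \eqref{e-beta}. Let $\gamma>0$
be the limit of $a^2\exp(2\lambda_*\tau)$. The derivative of
$\exp(2\lambda_*\tau)$ tends to $2\lambda_*\gamma$, so
$\exp(2\lambda_*\tau)\sim2\lambda_*\gamma t$. This gives the formulas for $a$ and
$\theta$, and \eqref{e-kin} gives the bound on $E$. Finally, $O(a\beta)$ tends to
the identity and $X_3\to0$. If $\omega_*\ne0$, the continuous function $\theta$
takes every value modulo $2\pi$ at arbitrarily large times, which identifies the
limit positions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-main}]
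It is enough to find bodies of the stated kinds with a turning sink and a face
that is not a disc. Indeed, in units in which a small copy has diameter $1$, the
flat bottom is as large as we wish. Theorem~\ref{t-main} then applies, and its
limit positions do not all occupy the same set.

By Lemmas \ref{l-sink} and \ref{l-faces}, there are triangles $D$ arbitrarily close
to equilateral, and points $e$ arbitrarily close to $0$, for which $(D,e)$ has a
turning sink. A tetrahedron with base $D$ and apex above $4e-3y_c$ has its center
of mass above $e$. With a suitable height it is as close to regular as we wish. The
functions $F$, $\lambda$, $\omega$ are analytic in $\beta$, $e$ and the vertices of
$D$, by the change of variables used in Section~\ref{s-faces}. By the implicit
function theorem, all nearby tetrahedra also have a turning sink.

For a smooth example, start with a $C^\infty$ convex body of revolution over the
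unit disc, whose boundary just outside that disc is the graph of
$\exp(-(|y|-1)^{-1/8})$. This function is convex for small $|y|-1>0$ and vanishes
to infinite order at $|y|=1$. Apply a linear map
$(y,z)\mapsto(\Lambda y+zy_0,z)$. The image is smooth and convex, and it satisfies
\eqref{e-rim}. By choosing $\Lambda$ and $y_0$, we can make its face any ellipse
and $e$ any point. Lemmas \ref{l-sink} and \ref{l-faces} complete the proof.
\end{proof}

\section{Proofs of the Lemmas}

\subsection{Proof of Lemma \ref{l-sink}}\label{s-sink}

Put $f=n_\beta+\frac12\beta\cdot V_\beta$, and use
$\tilde f=m+\frac12\beta\cdot W$ as a variable in place of $m$. Then
\eqref{e-balance} splits into
\begin{align}
\int_D\frac{V_\beta\cdot W}{h}&=-\tfrac12\beta\cdot W(e)
&&\text{for all planar rigid fields }W,\label{e-hor}\\
\int_Df\,\pi_\beta[\tilde f]&=-\tilde f(e)
&&\text{for all affine }\tilde f .\label{e-ver}
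\end{align}
The solution is real analytic in $(\beta,e)$, because
$\dv(h^3\nabla\,\cdot):H^1_0\to H^{-1}$ is an isomorphism depending polynomially on
$\beta$. Expanding its inverse gives
\[
\int_Df\,\pi_\beta[\tilde f]=12\int_Df\,K\tilde f
-36\int_D(\beta\cdot y)\,\nabla Kf\cdot\nabla K\tilde f+O(|\beta|^2).
\]
Let $\psi_i=Ky_i$. By \eqref{e-origin}, $\int\psi_i=\int y_i\psi=0$. So at
$\beta=e=0$ the solution is $V_0=0$ and $f=-\lambda_0$, where
$\lambda_0=1/(12\Psi)$. In particular $F=0$ and $\lambda=\lambda_0>0$ there.

Write $O_2$ for $O(|\beta|^2+|e|^2)$. Taking $\tilde f=y_i$ in \eqref{e-ver}, we
find
\[
A\nabla f=-3\lambda_0\Gamma\beta-\lambda_0\Psi e+O_2,\qquad
\Gamma_{ij}=\int_Dy_j\nabla\psi\cdot\nabla\psi_i .
\]
There are two ways to integrate by parts in $\Gamma_{ij}$:
\[
\Gamma_{ij}=\int_D\psi_i(y_j-\partial_j\psi)=A_{ij}-\int_D\psi_i\partial_j\psi,
\qquad
\Gamma_{ij}=\int_D\psi(y_iy_j-\partial_j\psi_i)=M_{ij}+\int_D\psi_i\partial_j\psi .
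\]
Adding them gives $2\Gamma=A+M$. By \eqref{e-hor}, $V_\beta=O(|\beta|)$, so
$d_\beta=f+O_2$. Consequently
\begin{equation}\label{e-lin}
F=\nabla f+\lambda_0\beta+O_2
=-\lambda_0A^{-1}\big(\tfrac12(A+3M)\beta+\Psi e\big)+O_2 .
\end{equation}
Both $A$ and $M$ are symmetric and positive definite, so $A^{-1}(A+3M)$ has
positive eigenvalues. This proves (i).

By \eqref{e-lin}, the zeros of $F$ near $(\beta,e)=(0,0)$ form the graph of an
analytic local diffeomorphism
\[
e=\hat e(\beta)=-\frac{A+3M}{2\Psi}\,\beta+O(|\beta|^2).
\]
By continuity, each small $\beta$ is a sink of $(D,\hat e(\beta))$. To see when it
is turning, let
\[
y_\beta=\frac{\int_Dy/h}{\int_D1/h}=y_c-\Sigma\beta+O(|\beta|^2),
\]
and take $W=(y-y_\beta)^\perp$ in \eqref{e-hor}, with $e=\hat e(\beta)$. The result
is
\[
\omega(\beta)\int_D\frac{|y-y_\beta|^2}{h}
=-\tfrac12\beta\cdot\big(\hat e(\beta)-y_\beta\big)^\perp
=\tfrac12\beta\cdot y_c^\perp-\tfrac12\beta\cdot(N\beta)^\perp+O(|\beta|^3).
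\]
If this analytic function of $\beta$ vanishes identically, then $y_c=0$ and every
vector is an eigenvector of $N$, so $D$ is degenerate. Otherwise its zeros in a
small disc form a relatively closed null set. Applying $\hat e$ gives (ii). \qed

\subsection{Proof of Lemma \ref{l-faces}}\label{s-faces}

For the ellipse with semiaxes $l_1,l_2$, direct differentiation shows that
\[
\psi=\frac{l_1^2l_2^2}{2(l_1^2+l_2^2)}
\Big(1-\frac{y_1^2}{l_1^2}-\frac{y_2^2}{l_2^2}\Big),\qquad
Ky_1=\frac{l_1^2+l_2^2}{l_1^2+3l_2^2}\,y_1\psi .
\]
Also $\Sigma_{11}=l_1^2/4$ and $M_{11}=l_1^2\Psi/6$. Hence
\[
N_{11}=-\frac{l_1^2(l_1^2+l_2^2)}{12(l_1^2+3l_2^2)},\qquad
N_{22}=-\frac{l_2^2(l_1^2+l_2^2)}{12(l_2^2+3l_1^2)},
\]
and these agree only if $l_1=l_2$.

The convex polygons with a given number of vertices, labeled counterclockwise, form
a connected open set. To see the connectedness, keep the outer normals fixed and
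move the support numbers linearly to $1$; then move the normals. On this set $y_c$
and $N$ are real analytic. Indeed, triangulation from the first vertex gives a
piecewise affine map from a fixed polygon, and the Dirichlet form pulls back to a
coercive form whose coefficients are analytic in the vertices. It is therefore
enough to find one such polygon with $y_c\ne0$.

If $(1-s)D\subset D'\subset(1+s)D$ with $s$ small, the comparison principle shows
that the functions $\psi$ of $D$ and $D'$, extended by zero, are close in $L^1$.
Polygons with any number of vertices approximate a triangle in this sense. So we
need only one triangle whose centroid differs from the barycenter of $\psi$.

Dropping the normalization \eqref{e-origin}, take
$D=\{0\le y_1\le1,\ |y_2|\le sy_1\}$ with $s$ small. By comparison,
\[
0\le\psi\le\psi^+=\frac{s^2y_1^2-y_2^2}{2(1-s^2)} .
\]
Let $\chi=\min\{1,(1-y_1)/\sqrt s\}$, so that $\chi\psi^+\in H^1_0(D)$. The
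Dirichlet principle and $-\Delta\psi^+=1$ give
\[
\int\psi\ge2\int\chi\psi^+-\int|\nabla(\chi\psi^+)|^2
=\int(2\chi-\chi^2)\psi^+-\int|\nabla\chi|^2(\psi^+)^2
\ge(1-C\sqrt s)\int\psi^+ .
\]
As $s\to0$, the first coordinate of the barycenter of $\psi$ therefore tends to
that of $\psi^+$, which is $4/5$. For the centroid it is $2/3$. \qed

\subsection{Proof of Lemma \ref{l-film}}\label{s-film}

We may assume $|\eta|\le1$. Throughout, $y$ ranges over the disc $|y|\le2$. Note
that $S\subset\{|Y|\le1\}$.

Let $k(y)=\exp(-C_1\dist(y,D)^{-1/8})$, with $k=0$ on $D$. By \eqref{e-rim}, we can
take $C_1$ so large that $z\ge k(y)$ on $S$. Since $D$ is convex,
$\dist(\cdot,D)^2$ has a Lipschitz gradient, and hence so does $k$. Put
\[
H=ah+k,\qquad s=\frac{z+ah}{H}.
\]
On some neighborhood of $D$ we have $h\ge c$ for all $\beta\in\cC$, and outside it
$k\ge c$. Thus, for small $a_1$,
\[
c(a+k)\le H\le C(a+k).
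\]
In particular $z+ah\ge H>0$ and $s\ge1$ on $S$, while the bottom is $\{s=0\}$.

Let $\pi=\pi_\beta[m+\frac12\beta\cdot W]$, and on $D$ define
\[
J=\tfrac12hW+\tfrac1{12}h^3\nabla\pi,\qquad\text{so that}\qquad\dv J=-m .
\]
On a bounded convex domain, $K$ maps $L^2$ into $H^2$ \cite[Theorem~3.2.1.2]{G}.
Hence $\dv(h^3\nabla\,\cdot)$ is an isomorphism from $H^2\cap H^1_0$ onto $L^2$,
and $J\in H^1(D)$ depends smoothly on $\beta$. Write $J=J_0+(\nabla\kappa)^\perp$,
where $J_0$ is a polynomial field, linear in $m$, with $\dv J_0=-m$, and
$\kappa\in H^2(D)$ has mean zero. Extend $\kappa$ to $H^2(\R^2)$ by a fixed bounded
linear operator. This extends $J$, preserves $\dv J=-m$, and bounds $J$ and
$\partial_\beta J$ in $H^1(\{|y|<2\})$. So $J$ is bounded in $L^4$, and
$j=1+|J|+|\nabla J|$ is bounded in $L^2$.

Define $C^{1,1}$ functions $p,q$ by
\[
\big(p(s),q(s)\big)=
\begin{cases}
(0,\ 0),&s\le0,\\
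(3s^2-2s^3,\ s^3-s^2),&0\le s\le1,\\
(1,\ s-1),&s\ge1 .
\end{cases}
\]
Fix $\zeta\in C_c^\infty(\{|Y|<2\})$ equal to $1$ for $|Y|\le3/2$, and set
\begin{equation}\label{e-w}
Q=a^2p(s)\big(J-\tfrac12z^2\nabla m\big)+a\big(kp(s)+Hq(s)\big)W,\qquad
w=\big(\partial_z(\zeta Q),\ -\dv_y(\zeta Q)\big).
\end{equation}
This field is divergence free and has the required support. For $s\ge1$ we have
$Q=a^2(J-\frac12z^2\nabla m)+azW$, so $w=r[aW,a^2m]$ on $S$. Second derivatives of
$J$ enter $\nabla w$ only through $\nabla\dv J=-\nabla m$, so $w\in H^1$. We
estimate $\nabla w$ in three regions.

\medskip\noindent\emph{The region $s\ge1$.} Here $|\nabla w|\le Caj$.

\medskip\noindent\emph{The region $0<s<1$, $y\notin D$.} Here $|z|\le CH$, and the
derivatives of $s$ of order $i=1,2$ are bounded by $CH^{-i}$. Since $a,k\le CH$, it
follows from \eqref{e-w} that
\[
|\nabla w|\le C\Big(\frac{a^2(1+|J|)}{H^2}+\frac{a^2j}{H}+\frac aH\Big)
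\le C\Big(\frac{a(1+|J|)}{H}+aj\Big).
\]
The region has thickness $H$. By the $L^4$ bound on $J$, the integral of
$|\nabla w|^2$ over it is at most
\[
Ca\int_{y\notin D}(1+|J|)^2\frac{a}{a+k}\,dy+Ca^2
\le Ca\Big(\int_{y\notin D}\frac{a}{a+k}\,dy\Big)^{1/2}+Ca^2 .
\]
The set of $y\notin D$ with $k<\sqrt a$ has area at most $C|\log a|^{-8}$.
Elsewhere $a/(a+k)\le\sqrt a$. So the last expression is at most $Ca\,\eps(a)^2$.

\medskip\noindent\emph{The film $G=\{y\in D,\ -ah<z<0\}$.} Here $\zeta=1$, $k=0$
and $s=1+z/(ah)$. Derivatives of $s$ in $y$ are bounded, and each derivative in $z$
costs a factor $C/a$. The first two components of $w$ are
\[
w'=w^0-\tfrac12a^2\partial_z\big(z^2p(s)\big)\nabla m,\qquad
w^0=a\big(sW+\tfrac12s(1-s)h^2\nabla\pi\big).
\]
All terms of $\nabla w$ are therefore bounded by $Caj$, except for
\[
\partial_zw^0=\frac Wh+\tfrac12(1-2s)\,h\nabla\pi ,
\]
whose norm in $L^2(G)$ is at most $Ca^{1/2}$.

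\medskip
These estimates and the Poincar\'e inequality give $\|w\|_{H^1}\le Ca^{1/2}$. They
also give
\begin{equation}\label{e-main}
\Big|\int\nabla v:\nabla w-\int_G\partial_zv'\cdot\partial_zw^0\Big|
\le C\eps(a)\,a^{1/2}\|\nabla v\| .
\end{equation}
Next, let $\partial$ be $a\partial_a$ or a derivative in $\beta$. Then
$\partial(ah)$ is affine with coefficients $O(a)$, and
$\partial s=(1-s)\partial(ah)/H$. So $|\partial s|\le C$ and
$|\nabla\partial s|\le C/H$ for $0<s<1$. Using $\dv\partial J=0$ in \eqref{e-w}, we
get $|\partial w|\le Ca(j+|\partial J|)$ in all three regions. The continuity of
$\partial w$ in $L^2$ follows by dominated convergence. This proves (i).

For (ii), put $\Phi(y)=\int_{-ah}^0v'\,dz$. The divergence theorem in $G$ gives
\begin{equation}\label{e-flux}
\int_D\Phi\cdot\nabla\chi=a^3\int_Dn\chi\qquad\text{for all }\chi\in H^1_0(D).
\end{equation}
On almost every vertical segment of $G$, the field $v'$ goes from $0$ to $a^2V$. By
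the Cauchy--Schwarz inequality,
\[
a^2\|V\|_{L^2(D)}\le Ca^{1/2}\|\nabla v\|,\qquad
\|\Phi\|_{L^2(D)}\le Ca^{3/2}\|\nabla v\| .
\]
These bounds, together with \eqref{e-flux} for $\chi=Kn$, prove
\eqref{e-coercive}. Finally, integration by parts in $z$ yields
\[
\int_{-ah}^0\partial_zv'\cdot\partial_zw^0\,dz
=a^2\,\frac{V\cdot W}{h}+\nabla\pi\cdot\Big(\frac\Phi a-\frac{a^2}{2}hV\Big).
\]
By \eqref{e-flux} with $\chi=\pi$, and since $\dv(hV)=\beta\cdot V$, the integral
of this over $D$ is exactly $a^2B_\beta(\xi,\eta)$. So \eqref{e-main} is
\eqref{e-lub}. \qed

\subsection{Proof of Lemma \ref{l-evol}}\label{s-evol}

Define $\xi(t)=(V,n)$ by $R^T(\dot X+\dot RY)=r[a^2V,a^3n](Y)$. For almost every
$t$, Lemma~\ref{l-film}(ii) applies to $u(t)$, extended by zero and written in body
coordinates. In particular,
\begin{equation}\label{e-xi}
a^{3/2}|\xi|\le C\|\nabla u\| .
\end{equation}

\medskip\noindent\emph{Fact 1.} With $d=n+\beta\cdot V$ and
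$V=V(0)+\omega y^\perp$,
\begin{equation}\label{e-kinem}
\dot Z=a^2\big(-d(0),\ \nabla d-d(0)\beta,\ \omega,\ R_\theta V(y_*)\big)
+O(a^3|\xi|).
\end{equation}

To see this, differentiate \eqref{e-height} at fixed $Y$ and then set $z=-ah(y)$.
The derivative of the left side is $\nu\cdot r[a^2V,a^3n]$, and
$\nu=\nu_3(a\beta,1)$. Hence
\[
\partial_t(ah)=a^3d+a^5h\,\beta\cdot\nabla n .
\]
This gives the first two entries of \eqref{e-kinem}. It also shows that $O(a\beta)$
has time derivative $O(a^3|\xi|)$. The angular velocity in body coordinates is
therefore $\dot\theta\nu+O(a^3|\xi|)$. Its third component is $a^2\omega$, and
$\nu_3=1+O(a^2)$, which gives the third entry. The last entry follows from
$\dot P=(R\,r[a^2V,a^3n](y_*,0))'$ and $|R-R_\theta|\le Ca$.

\medskip\noindent\emph{Fact 2.} The estimates \eqref{e-kin} and \eqref{e-sigma}
hold.

A divergence free field $v\in H^1_0(\Omega)$ has $\int_\Omega\gr\cdot v=0$. If on
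the body it is given, in body coordinates, by a rigid field $r$, our choice of
units therefore gives
\begin{equation}\label{e-work}
\int_\Omega\rho\gr\cdot v=-\nu_3\,(a\beta,1)\cdot r(e,z_G).
\end{equation}
For $v=u$ this is at most $Ca^3|\xi|\le\frac12\|\nabla u\|^2+Ca^3$, by
\eqref{e-xi}. By approximation in \eqref{e-energy}, for each Lipschitz $\chi\ge0$
and almost every $t\le T$,
\[
\chi(t)E(t)+\frac12\int_0^t\chi\|\nabla u\|^2
\le\chi(0)E_0+\int_0^t\big(\dot\chi E+C\chi a^3\big).
\]
By the Poincar\'e inequality, $cE\le\frac12\|\nabla u\|^2$. The choice
$\chi=\exp(ct)$ gives \eqref{e-kin}. It follows that $E\le Ca_0$, and so
$E\le Ca_0^{1/2}\|\nabla u\|$. Now take $\chi=\eps(a)/a$. By \eqref{e-kinem} and
\eqref{e-xi},
\[
|\dot\chi|\le C\chi|\dot a|/a\le C\chi a^{1/2}\|\nabla u\|,\qquad\text{so}\qquad
|\dot\chi|E\le Ca_0\chi\|\nabla u\|^2 .
\]
For small $a_0$ this term can be absorbed on the left. Since
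$\chi(0)E_0\le\eps(a_0)$, we obtain \eqref{e-sigma}.

\medskip
Now fix a scalar component $Z_i$ of $Z$. By \eqref{e-kinem},
$\dot Z_i=a^2\cL\xi+O(a^3|\xi|)$, where $\cL$ is a linear functional, smooth in
$(\beta,\theta)$ and periodic in $\theta$. Define $\eta=\eta(\beta,\theta)$ by
$B_\beta(\cdot,\eta)=\cL$, and put
\[
\vf(t,x)=R\,w(a,\beta,\eta)\big(R^T(x-X)\big),\qquad
I(t)=\int_\Omega\rho u\cdot\vf .
\]

\medskip\noindent\emph{Fact 3.} After a change on a null set, $I$ is absolutely
continuous on $[0,T]$, and
\begin{equation}\label{e-I}
\dot I=\int_\Omega\big(\rho u\cdot\vf_t+\rho u\otimes u:\nabla\vf
-\nabla u:\nabla\vf+\rho\gr\cdot\vf\big).
\end{equation}

We approximate $\vf$ by admissible test fields in three steps, using that $a$ is
bounded below on $[0,T]$. First, replace $p,q$ in \eqref{e-w} by smooth functions
which converge to them in $H^2(0,1)$, vanish on a neighborhood of $(-\infty,0]$,
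and equal $1$ and $s-1$, respectively, on a neighborhood of $[1,\infty)$. The new
field is rigid near the body and zero near the bottom. Since $|X'|\le L-3$, it has
compact support in $\Omega$. Second, mollify $J$ and $k$ with an even kernel. This
preserves $\dv J=-m$, because $m$ is affine. Third, mollify the Lipschitz path
$(X',\theta,a,\beta)$ in time. If the mollifications are fine enough, the field
remains rigid near $S(t)$ and compactly supported in $\Omega$, and it is now smooth.

At each step $\vf(t)$ converges in $H^1$, and $\vf_t(t)$ converges in $L^2$,
boundedly and for almost every $t$. For the first step, this is seen by integrating
in $z$ first, since $s$ is affine in $z$ and $J$ does not depend on $z$. Multiply
the approximations by a function in $C^1_c(0,T)$ and insert them in \eqref{e-weak}.
Since $u\in L^2(0,T;L^4)$, dominated convergence gives \eqref{e-I}.

\medskip
It remains to evaluate the terms of \eqref{e-I}. The quantities $\dot X$, $\dot R$,
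$\dot a/a$, $\dot\beta$ and $\dot\theta$ are all $O(a^2|\xi|)$. By \eqref{e-wbound}
and \eqref{e-xi},
\[
\|\vf\|_{H^1}\le Ca^{1/2},\qquad\|\vf_t\|\le Ca^{5/2}|\xi|\le Ca\|\nabla u\| .
\]
By the Sobolev inequality, the first two terms of \eqref{e-I} are
$O(a^{1/2}\|\nabla u\|^2)$. By \eqref{e-lub},
\[
\int_\Omega\nabla u:\nabla\vf=a^2\cL\xi+O\big(\eps(a)a^{1/2}\|\nabla u\|\big).
\]
By \eqref{e-work} and \eqref{e-balance},
\[
\int_\Omega\rho\gr\cdot\vf=-a^2\ell_\beta(\eta)+O(a^3)=a^2\cL\xi_\beta+O(a^3).
\]
Since $a^{1/2}\|\nabla u\|\le a^2+\|\nabla u\|^2/a$, all of these errors, as well
as $a^3|\xi|$, are $O(\sigma)$. The unknown term $a^2\cL\xi$ cancels when we add
$\dot Z_i$ and $\dot I$, leaving
\[
\frac{d}{dt}(Z_i+I)=a^2\cL\xi_\beta+O(\sigma).
\]
Also $|I|\le C\|u\|\,\|\vf\|\le Ca^{1/2}$ almost everywhere, and hence everywhere
by continuity. Setting $\tilde Z_i=Z_i+I$ for each component proves
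\eqref{e-reduced}. \qed

\end{document}
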